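\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\Res}{\operatorname{Res}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{On the Quantum Cohomology of Flag Manifolds:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a point, a line and a plane in general position in projective
$3$-space. Exactly one pencil of lines contains the given line, a line
through the point, and a line in the plane. Numbers of this kind are the
structure constants of quantum cohomology. The product $a*b$ of two
classes is a polynomial in parameters $q$, and its coefficient of $q^d$ is
the class swept out by the rational curves of degree $d$ that meet cycles
dual to $a$ and $b$. The constant term is the cup product, and the new
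product is again associative \cite{RT,KM,FP}.

Kim \cite{K2} established a presentation of this algebra for all manifolds
of flags in $\CC^n$, together with its equivariant version and a residue
formula for the Poincar\'e pairing. We give a short proof of his theorems.
The relations come from the projection formula, one inequality of degrees,
and the count of pencils above, carried out in any dimension.

\bigskip

Let $X=F_{s_0,\dots,s_l}$ parametrize flags of subspaces of dimensions
$0<s_0<\dots<s_l=n$ in $\CC^n$. It carries tautological bundles
\[
0=S_0\subset S_1\subset\dots\subset S_{l+1}=\CC^n,\qquad
\operatorname{rank}S_{i+1}=s_i .
\]
Put $Q_i=S_{i+1}/S_i$, $k_i=\operatorname{rank}Q_i$ and
$D=\dim X=\sum_{i<j}k_ik_j$. A curve in $X$ has degree $d=(d_1,\dots,d_l)$
if the integral of $c_1(S_i^*)$ over it is $d_i$, and we record this by
$q^d=q_1^{d_1}\cdots q_l^{d_l}$.

Let $u=(c^{(0)}_1,\dots,c^{(0)}_{k_0},\dots,c^{(l)}_1,\dots,c^{(l)}_{k_l})$
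be $n$ variables, with $c^{(i)}_j$ standing for $c_j(Q_i)$, and let
$P_i=x^{k_i}+c^{(i)}_1x^{k_i-1}+\dots+c^{(i)}_{k_i}$. The numerators of the
convergents of
\[
P_0+\cfrac{(-1)^{k_0+1}q_1}{P_1+\cfrac{(-1)^{k_1+1}q_2}
{\ddots+\cfrac{(-1)^{k_{l-1}+1}q_l}{P_l}}}
\]
obey the usual recursion
\begin{equation}\label{rec}
N_0=1,\qquad N_1=P_0,\qquad N_{i+1}=N_iP_i-(-1)^{k_{i-1}}q_iN_{i-1}.
\end{equation}
Write the numerator of the whole fraction as
\[
N_{l+1}=x^n+\Sigma_1(u,q)x^{n-1}+\dots+\Sigma_n(u,q).
\]
For $c=(c_1,\dots,c_n)$ and a polynomial $f(u,q,c)$ define
\[
\Res(f)(q,c)=\frac1{(2\pi\sqrt{-1})^n}\oint_{|\Sigma_m-c_m|=\epsilon_m}
\frac{f\;dc^{(0)}_1\wedge\dots\wedge dc^{(l)}_{k_l}}
{(\Sigma_1-c_1)\cdots(\Sigma_n-c_n)} .
\]
The orientation of the cycle, left implicit in \cite{K2}, is given by the
form $(-1)^D\,d\arg(\Sigma_1-c_1)\wedge\dots\wedge d\arg(\Sigma_n-c_n)$.

\begin{theorem}\label{one}
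The assignment $c^{(i)}_j\mapsto c_j(Q_i)$ defines an isomorphism
\[
\QQ[u,q]/(\Sigma_1,\dots,\Sigma_n)\cong QH^*(X,\QQ).
\]
Classes represented by polynomials $a$ and $b$ have Poincar\'e pairing
$\Res(ab)(q,0)$.
\end{theorem}

{\em Remarks.} 1) For Grassmannians see Witten \cite{W} and Siebert -- Tian
\cite{ST}. The formula for complete flags was found by Givental -- Kim
\cite{GK} and proved by Ciocan-Fontanine \cite{CF1}. The general formula
was found by Astashkevich -- Sadov \cite{AS} and Kim \cite{K1}.

2) Combined with the composition rule \cite{RT}, the theorem has the
enumerative consequence stated in \cite{K2}. The number of degree $d$ maps
$\CC P^1\to X$ taking $N$ fixed points into general divisors
$a_1,\dots,a_N$, when the dimensions match, is the coefficient of $q^d$ in
$\Res(a_1\cdots a_N)(q,0)$.

\bigskip

The group $U_n$ acts on $X$, on the tautological bundles and on the spaces
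of curves, so the whole construction can be made equivariantly. The
variables $c_1,\dots,c_n$ then become the equivariant Chern classes of
$\CC^n$.

\begin{theorem}\label{two}
The same assignment, with equivariant Chern classes, defines an isomorphism
of $\QQ[q,c]$-algebras
\[
\QQ[u,q,c]/(\Sigma_1-c_1,\dots,\Sigma_n-c_n)\cong QH^*_{U_n}(X,\QQ).
\]
Classes represented by polynomials $a$ and $b$ have equivariant Poincar\'e
pairing $\Res(ab)(q,c)$.
\end{theorem}

{\em Remarks.} 1) The argument closest to ours is the original one
\cite{GK,AS,K1,K2}. It is an induction over flag manifolds, starting from
Grassmannians. It needs three rules (product, restriction and induction)
comparing the equivariant quantum algebras of different spaces and groups,
and it needs them even for theorem \ref{one}. Other proofs go through
quantum Pieri or Giambelli formulas, obtained from hyperquot schemes
\cite{CF2,Ch,AC} or from kernels and spans of curves and Schubert calculus
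\cite{B2}. The recent approach of \cite{GuK,CK} uses $J$-functions and the
abelian/nonabelian correspondence. These methods also give results that we
do not address.

Our proof uses none of these tools. It reads off each coefficient of one
quantum product directly from the definition. It is the same for both
theorems, and for theorem \ref{one} it involves no equivariant cohomology.

2) Several ingredients are borrowed. Multiplication by fiberwise curves is
linear over the cohomology of the base, as observed in \cite[\S2.2]{AS}.
The remark that a product of several $q_i$ has too large a degree to occur
in a relation comes from \cite{GK} and \cite[\S5.3]{K1}. The count of
pencils goes back to \cite{W}; compare \cite{B1}. The passage from
relations to a presentation is that of \cite{ST}, and the residue is
identified essentially as in \cite[\S6]{K1}. The step that we have not
found in the literature is the one in section \ref{coef}: to factor a Chern
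polynomial at the last place where the degree $d$ vanishes.

\section{Lemma}\label{lem}

Let $G$ be either the trivial group or $U_n$. In the first case put
$c_1=\dots=c_n=0$. Cohomology has rational coefficients, and
$R=H^*(BG)[q]$. We use complex degrees:
\[
\deg x=1,\qquad \deg c^{(i)}_j=\deg c_j=j,\qquad \deg q_i=k_{i-1}+k_i .
\]
The last choice reflects the formula
$c_1(TX)=\sum_i(k_{i-1}+k_i)\,c_1(S_i^*)$ in $H^2(X)$. For a $G$-bundle $E$
of rank $r$ let
\[
C(E)=x^r+c_1(E)x^{r-1}+\dots+c_r(E)\in H^*_G(X)[x].
\]
Juxtaposition of classes means the cup product. The quantum product $*$ is
extended linearly in $x$.

\bigskip
{\bf Lemma} {\it For $1\le i\le l$ the following identity holds in
$QH^*_G(X)[x]$:}
\[
C(S_i)*C(Q_i)=C(S_{i+1})+(-1)^{k_{i-1}}q_i\,C(S_{i-1}).
\]

\medskip
The identity itself is known \cite{CF2,B2,AC}. Relations of this type are
called quantum Whitney relations in \cite{GM}. We recall the definition of
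$QH^*_G(X)$ in section \ref{def} and prove the lemma in section \ref{coef}.
Here we deduce both theorems from it, in three steps.

\medskip
1. {\em The relations hold.} Let $\phi:R[u]\to QH^*_G(X)$ be the
homomorphism of graded $R$-algebras with $\phi(P_i)=C(Q_i)$. The lemma is
the recursion (\ref{rec}), so $\phi(N_i)=C(S_i)$ for all $i$. For $i=l+1$
this says $\phi(\Sigma_m)=c_m$. Thus $\phi$ descends to
\[
A=R[u]/(\Sigma_1-c_1,\dots,\Sigma_n-c_n).
\]

\medskip
2. {\em There are no others.} By Borel's theorem \cite{Bo}, $H^*_G(X)$ is
the quotient of $H^*(BG)[u]$ by the relation
$P_0\cdots P_l=x^n+c_1x^{n-1}+\dots+c_n$, and it is isomorphic to
$H^*(BG)\otimes H^*(X)$ as a graded $H^*(BG)$-module. So
$\phi:A\to QH^*_G(X)$ is an isomorphism modulo $(q)$. Since $\deg q_i>0$,
it is onto by induction on the degree. Its target is free over $\QQ[q]$, so
its kernel $K$ is a direct summand of the $\QQ[q]$-module $A$. Therefore
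$K/(q)K=0$, and $K=0$ by the grading.

\medskip
3. {\em The pairing is the residue.} The equation $P_0\cdots P_l=x^n$
forces $u=0$. Hence the weighted homogeneous map $(u,q)\mapsto(\Sigma,q)$
vanishes only at the origin, and is finite. For such a map we may use two
basic properties of residues (\cite[Ch.~5, \S1]{GH}, \cite{Ts}). The
function $\Res(f)$ is holomorphic in $(q,c)\in\CC^{l+n}$. On the dense set
of $(q,c)$ for which all solutions of $\Sigma(u,q)=c$ are nondegenerate,
\begin{equation}\label{sum}
\Res(f)=\sum_{u:\ \Sigma(u,q)=c}\frac{f(u,q,c)}{J(u,q)},\qquad
J=(-1)^D\det\frac{\partial\Sigma}{\partial u}.
\end{equation}
Here $\deg J=\binom{n+1}2-\sum_i\binom{k_i+1}2=D$. By (\ref{sum}), $\Res$
is linear over $\QQ[q,c]$, kills all multiples of $\Sigma_m-c_m$, and
lowers degrees by $D$. A homogeneous entire function is a polynomial. So
$\Res$, restricted to $c=0$ if $G$ is trivial, is an $R$-linear map
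$A\to R\otimes\CC$ of degree $-D$. So is $f\mapsto\int_X\phi(f)$.

By step 2, $A$ has a homogeneous $R$-basis with one element of degree $D$
and all others of lower degree. A map of degree $-D$ sends the first to a
constant and the others to zero. Hence our two maps coincide if they take
the same nonzero value on one element.

Take the element $J_0=J(u,0)$, of degree $D$. Split variables
$y_1,\dots,y_n$ into consecutive blocks of sizes $k_0,\dots,k_l$, and write
$P_i=\prod(x+y_\alpha)$ with $\alpha$ in the $i$-th block. The Jacobian of
the elementary symmetric functions is
$\prod_{\alpha<\beta}(y_\alpha-y_\beta)$, so the chain rule gives
\[
J_0=\prod(y_\beta-y_\alpha)\qquad
(\alpha<\beta\text{ in different blocks}).
\]
Since $TX$ is filtered with quotients $\operatorname{Hom}(Q_i,Q_j)$, $i<j$,
the class $\phi(J_0)$ is the Euler class of $X$ modulo $(q)$. The constant
$\int_X\phi(J_0)$ is therefore $\chi(X)=n!/(k_0!\cdots k_l!)$. The function
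$\Res(J_0)$ is constant on $\CC^{l+n}$. Evaluate it by (\ref{sum}) at $q=0$
and at a $c$ for which $x^n+c_1x^{n-1}+\dots+c_n$ has distinct roots. Each
factorization of this polynomial as $P_0\cdots P_l$ contributes $1$, and
the total is again $n!/(k_0!\cdots k_l!)$.

Thus $\int_X\phi(f)=\Res(f)$ for all $f$. By (\ref{unit}) below, the
pairing of $\phi(a)$ with $\phi(b)$ is
$\int_X\phi(a)*\phi(b)=\int_X\phi(ab)=\Res(ab)$. \hfill$\Box$

\section{Definition and associativity}\label{def}

This section is standard \cite{KM,FP,K2}. We include the proof of
associativity so that no statement of \cite{K2} has to be assumed.

\subsection{Stable maps}

Let $\M_N(d)$ be the moduli space of $N$-pointed stable maps to $X$ of
genus $0$ and degree $d$. The following facts are proved in \cite{FP} for
all projective homogeneous spaces.

\medskip
(a) $\M_N(d)$ is a projective variety of pure dimension $D+\deg q^d+N-3$,
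and $\M_3(0)=X$. There are evaluation maps $ev_1,\dots,ev_N$ to $X$, maps
$\M_3(d)\to\M_2(d)$ forgetting a point when $d\neq0$, and a map
$\pi:\M_4(d)\to\CC P^1$ recording the cross-ratio of the marked points. All
are $GL_n$-equivariant, with the trivial action on $\CC P^1$.

\medskip
(b) Let $p\in\CC P^1$ be the boundary point at which the markings $1,2$
separate from $3,4$. The divisor $\pi^*(p)$ is the sum, with multiplicity
one, of the varieties $\M_3(d')\times_X\M_3(d'')$ with $d'+d''=d$. They are
embedded by gluing the third point of the first curve to the first point of
the second.

\medskip
(c) Let $Z_1,Z_2,Z_3\subset X$ be subvarieties whose codimensions add up to
$\dim\M_3(d)$. The integral of $\prod_r ev_r^*[Z_r]$ over $\M_3(d)$ is the
number of degree $d$ maps $\CC P^1\to X$ that take $0,1,\infty$ into
general translates of $Z_1,Z_2,Z_3$.

\subsection{The product}

Each $ev_r$ is an equivariant map to a homogeneous space, hence a locally
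trivial fibration. Its push-forward is integration over the fiber, which
satisfies the projection formula and commutes with base change. For $G=U_n$
we replace each $GL_n$-variety $Z$ by the associated $Z$-bundle over the
Grassmannian of $n$-planes in $\CC^M$, $M\gg0$. These bundles are again
projective varieties, and the arguments below apply to them unchanged.

Put $QH^*_G(X)=H^*_G(X)[q]$, with the $R$-bilinear product
\[
a*b=\sum_dq^d\,(a*b)_d,\qquad
(a*b)_d=ev_{3*}\bigl(ev_1^*a\;ev_2^*b\bigr)\quad\text{on }\M_3(d),
\]
for $a,b\in H^*_G(X)$. Pairing with a third class gives the usual
definition by three-point invariants. The product is commutative,
$(a*b)_0=ab$, and by (a)
\begin{equation}\label{deg}
\deg(a*b)_d=\deg a+\deg b-\deg q^d .
\end{equation}
For $d\ne0$ the map $(ev_2,ev_3):\M_3(d)\to X\times X$ factors through
$\M_2(d)$, which has smaller dimension. So it sends the fundamental class
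to zero, and $(1*b)_d=0$. Permuting the marked points gives
$\int_X(a*b)_d=\int_X(1*a)_d\,b$. Therefore
\begin{equation}\label{unit}
1*b=b,\qquad \int_Xa*b=\int_Xab .
\end{equation}

\subsection{Associativity}

On $\M_4(d)$ form the class
\[
ev_{4*}\bigl(ev_1^*a_1\;ev_2^*a_2\;ev_3^*a_3\;\pi^*[p]\bigr).
\]
It is symmetric in $a_1,a_2,a_3$, because all points of $\CC P^1$ have the
same class. Compute it by (b), integrating first over the fibers of
$\M_3(d')\times_X\M_3(d'')\to\M_3(d'')$. This map is a base change of
$ev_3:\M_3(d')\to X$, so the result is
$\sum_{d'+d''=d}\bigl((a_1*a_2)_{d'}*a_3\bigr)_{d''}$. Hence
$(a_1*a_2)*a_3$ is symmetric in its three arguments, and the commutative
product $*$ is associative.

\section{Coefficients}\label{coef}

{\bf A proof of the lemma:}

The coefficient of $q^0$ in $C(S_i)*C(Q_i)$ is $C(S_{i+1})$, by the Whitney
formula. Let $d\ne0$, put $d_0=0$, and let $j$ be the largest index with
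$0\le j\le i$ and $d_j=0$.

A curve of degree zero in a Grassmannian is a point, so the subspace $S_j$
is constant along every stable map of degree $d$. Thus
$ev_1^*S_j=ev_3^*S_j$ on $\M_3(d)$. Since $C(S_i)=C(S_j)\,C(S_i/S_j)$, the
projection formula gives
\begin{equation}\label{cut}
\bigl(C(S_i)*C(Q_i)\bigr)_d=C(S_j)\;\bigl(C(S_i/S_j)*C(Q_i)\bigr)_d .
\end{equation}
If $j=i$, the last factor is $(1*C(Q_i))_d=0$. If $j<i$, then
$d_{j+1},\dots,d_i$ are all positive. By (\ref{deg}) the last factor is
then a homogeneous element of $H^*_G(X)[x]$ of degree
\begin{align*}
k_j+\dots+k_i-\deg q^d&\le k_j+\dots+k_i-\deg(q_{j+1}\cdots q_i)\\
&=-(k_{j+1}+\dots+k_{i-1}).
\end{align*}
The degree is negative unless $j=i-1$ and $q^d=q_i$, so all other
coefficients vanish. In the remaining case (\ref{cut}) is $C(S_{i-1})$
times a rational number, and we only have to check that
\begin{equation}\label{line}
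\bigl(C(Q_{i-1})*C(Q_i)\bigr)_d=(-1)^{k_{i-1}}\qquad\text{for }q^d=q_i .
\end{equation}

{\bf A proof of (\ref{line}):}

The left side has degree zero. It is therefore the ordinary integral of
$ev_1^*c_{k_{i-1}}(Q_{i-1})\;ev_2^*c_{k_i}(Q_i)$ over the fiber of $ev_3$
at a flag $F_1\subset\dots\subset F_l$. Put $F_0=0$ and $F_{l+1}=\CC^n$.
Along a curve in this fiber only the $i$-th subspace moves. So the fiber
consists of the stable maps of degree one to the Grassmannian $Y$ of
$k_{i-1}$-planes $L$ in $W=F_{i+1}/F_{i-1}$ that send the third point to
$U=F_i/F_{i-1}$.

On $Y$ the bundles $Q_{i-1}$ and $Q_i$ have fibers $L$ and $W/L$. A linear
form on $W$ with kernel $H$ is a section of $Q_{i-1}^*$, and a vector
$v\in W$ is a section of $Q_i$. Their zero loci give
\[
c_{k_{i-1}}(Q_{i-1})=(-1)^{k_{i-1}}\,[\{L\subset H\}],\qquad
c_{k_i}(Q_i)=[\{L\ni v\}].
\]
By (c), applied to $Y$, we must show that for general $H$ and $v$ there is
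exactly one line in $Y$ with three distinct marked points $L_1\subset H$,
$L_2\ni v$ and $U$. We may assume $U\not\subset H$, $v\notin U$ and
$v\notin H$.

A line in $Y$ is a pencil $\{L:\ L_-\subset L\subset L_+\}$, where $L_-$ is
the intersection and $L_+$ the sum of any two distinct members, and
$\dim L_\pm=k_{i-1}\pm1$. Comparing dimensions, we are forced to take
\[
L_-=U\cap H,\quad L_+=U+\CC v,\quad L_1=L_+\cap H,\quad L_2=L_-+\CC v .
\]
These formulas do define a pencil with three distinct members $L_1,L_2,U$.
This proves (\ref{line}), and with it the lemma and both theorems.
\hfill$\Box$

\end{document}
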